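\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sch}{\mathcal{S}(\mathbb{R}^n)}
\newcommand{\Cc}{\mathcal{C}^\infty_c(\mathbb{R}^n)}
\newcommand{\gts}{\mathcal{G}_{\tau,\mathcal{S}}(\mathbb{R}^n)}
\newcommand{\gss}{\mathcal{G}^\infty_{\mathcal{S}}(\mathbb{R}^n)}
\newcommand{\ES}[1]{\mathcal{E}^{#1}_{\mathcal{S}}(\mathbb{R}^n)}
\newcommand{\NS}{\mathcal{N}_{\mathcal{S}}(\mathbb{R}^n)}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Op}{\operatorname{Op}}

\begin{document}
\title{\bf Global hypoellipticity in algebras of generalized functions
without a parametrix}
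\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of Garetto's theorem that
pseudo-differential operators with generalized hypoelliptic symbols are globally
hypoelliptic in the weak sense. One Taylor expansion under a windowed Fourier
transform and an induction on the order of decay replace the symbolic calculus
and the parametrix. For differential operators the same argument gives
regularity of the solution itself, with no weak equality in the conclusion.
\end{abstract}

\noindent{\bf Key words}: Colombeau algebras, global hypoellipticity, windowed
Fourier transform\\[0.2cm]
AMS mathematics subject classification: 46F30, 47G30, 35H10

\section{Introduction}
If the symbol of a pseudo-differential operator on $\R^n$ is hypoelliptic in all
the phase space variables, then a tempered distribution with image in $\Sch$ is
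itself in $\Sch$, see \cite{bog,shu}. Garetto \cite{gar} extended this fact to
Colombeau algebras. There symbols and solutions are nets depending on
$\epsilon\in(0,1]$, and regularity means that a \emph{single} power of
$\epsilon$ bounds all the Schwartz seminorms. Her main result,
\cite[Theorem 8.2]{gar}, states that if $A$ has a hypoelliptic symbol and $Au$
is regular, then $u$ is weakly equal to a regular generalized function.

The only proof of this result known to us is the original one. It develops
oscillatory integrals with a parameter, amplitudes, asymptotic sums,
$\theta$-symbols, a composition formula and operators with regular kernel, and
from these it builds a parametrix \cite[Theorem 8.1]{gar}. Our purpose is to
prove the regularity theorem, under the same hypotheses, with none of these
tools. In particular the existence of a parametrix is neither used nor reproved.
We need only Fourier inversion, Taylor's formula and integration by parts, and
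all our integrals converge absolutely.

Section 2 contains the definitions. In Section 3 we expand the windowed Fourier
transform of $Af$ at a point $z$ of phase space. The leading term is the value
of the symbol at $z$ times the transform of $f$, and the following terms involve
derivatives of the symbol and other windows. In Section 4 we divide this
expansion by the value of the symbol. Hypoellipticity then turns any rate of
decay that holds for all windows into a better one, with the same power of
$\epsilon$, and the theorem follows by induction.

The ingredients have well-known precedents. The transform is the wave packet
transform of C\'ordoba and Fefferman \cite{cor}, and the description of $\Sch$
by its decay is standard \cite[Section 11.2]{gro}; for its microlocal use in
Shubin's calculus see \cite{rod}. The device of combining a Taylor expansion
with an induction on the decay for all windows at once is taken from the work of
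Kato and Ito \cite{kato} on Schr\"odinger equations. In the Colombeau setting,
local regularity is obtained through a parametrix in \cite{ggo}. The closest
argument without a calculus is that of H\"ormann, Oberguggenberger and
Pilipovi\'c \cite{hop}. Following \cite[Theorem 8.3.1]{hor}, they construct
approximate solutions of the transposed equation, which gives microlocal results
for differential operators. What we add is the observation that the induction on
windows applies to global pseudo-differential symbols without accumulating
powers of $\epsilon$. No approximate solution has to be constructed, and the
reciprocal of the symbol is never differentiated.

At the end of the paper we apply the argument to differential operators with
generalized polynomial coefficients, and strengthen
\cite[Proposition 8.5]{gar}.

\section{Basic notions}
The definitions below are those of \cite{gar}. We write $z=(x,\xi)\in\R^{2n}$,
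$\jb{z}=(1+|z|^2)^{1/2}$, $D=-i\partial$ and
$\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx$. The notation $F\prec G$ means
$F\le cG$, with $c$ independent of $\epsilon\in(0,1]$ and of the space and
frequency variables. The constant may depend on multi-indices, exponents and
test functions. We shall use Peetre's inequality
\begin{equation}\label{peetre}
\jb{z+\zeta}^{-s}\prec\jb{z}^{-s}\jb{\zeta}^{s},\qquad s\ge0 .
\end{equation}

\begin{definition}
Let $(u_\epsilon)_\epsilon$ be a net in $\mathcal{C}^\infty(\R^n)$. It belongs to
$\mathcal{E}_\tau(\R^n)$ if for each $\alpha$ there is $L\in\N$ with
$|\partial^\alpha u_\epsilon(x)|\prec\epsilon^{-L}\jb{x}^L$. It belongs to
$\ES{M}$, $M\in\mathbb{Z}$, if
$|x^\alpha\partial^\beta u_\epsilon(x)|\prec\epsilon^{-M}$ for all
$\alpha,\beta$. We put $\NS=\bigcap_M\ES{M}$ and
\[
\gts=\mathcal{E}_\tau(\R^n)/\NS,\qquad
\gss=\Big(\bigcup_M\ES{M}\Big)\Big/\NS .
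\]
\end{definition}

Fix $\varphi\in\Sch$ with integral $1$ and with all moments of positive order
equal to $0$, and let $\varphi_\epsilon(x)=\epsilon^{-n}\varphi(x/\epsilon)$.
Thus $\widehat{\varphi_\epsilon}(x)=\widehat\varphi(\epsilon x)$.

\begin{definition}
Two elements $u,w\in\gts$ are weakly equal, $u=_{g.t.d.}w$, if
\begin{equation}\label{weak}
\Big|\int(u_\epsilon-w_\epsilon)\,(h*\varphi_\epsilon)\,
\widehat{\varphi_\epsilon}\,dx\Big|\prec\epsilon^q
\qquad\text{for all }h\in\Sch,\ q\in\N .
\end{equation}
\end{definition}

A weight function $\Lambda$ on $\R^{2n}$ satisfies
$\jb{z}^\mu\prec\Lambda(z)\prec\jb{z}$ for some $\mu>0$. The two further
conditions imposed on $\Lambda$ in \cite[Definition 4.1]{gar} will not be needed.

\begin{definition}
Let $l\le m$, $\rho\in(0,1]$ and $N\in\N$. A net $(a_\epsilon)_\epsilon$ in
$\mathcal{C}^\infty(\R^{2n})$ is a hypoelliptic symbol of class
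$H\mathcal{S}^{m,l}_{\Lambda,\rho,N}$ if
$|\partial^\gamma a_\epsilon|\prec\epsilon^{-N}\Lambda^{m-\rho|\gamma|}$ on
$\R^{2n}$ for all $\gamma$, and there is $R>0$ such that, for all $\gamma$,
\[
\epsilon^N\Lambda^l\prec|a_\epsilon|,\qquad
|\partial^\gamma a_\epsilon|\prec|a_\epsilon|\,\Lambda^{-\rho|\gamma|}
\qquad\text{on }|z|\ge R .
\]
\end{definition}

With $\kappa=\max(|m|,|l|)$ and $\delta=\mu\rho>0$, such a symbol satisfies
\begin{align}
|\partial^\gamma a_\epsilon(z)|&\prec\epsilon^{-N}\jb{z}^{\kappa-\delta|\gamma|},
 &&z\in\R^{2n},\ \gamma\in\N^{2n},\label{H0}\\
|a_\epsilon(z)|^{-1}&\prec\epsilon^{-N}\jb{z}^{\kappa},
 &&|z|\ge R,\label{H1}\\
|\partial^\gamma a_\epsilon(z)/a_\epsilon(z)|&\prec\jb{z}^{-\delta},
 &&|z|\ge R,\ \gamma\ne0 .\label{H2}
\end{align}
These three estimates are all that we shall use. For $f\in\Sch$ let
\[
\Op(a_\epsilon)f(x)=(2\pi)^{-n}\int e^{ix\xi}a_\epsilon(x,\xi)\widehat f(\xi)\,d\xi .
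\]

\begin{definition}\label{defA}
The pseudo-differential operator $A$ with symbol $(a_\epsilon)_\epsilon$ sends
the class of $(u_\epsilon)_\epsilon$ in $\gts$ to the class of
$\big(\Op(a_\epsilon)(\widehat{\varphi_\epsilon}u_\epsilon)\big)_\epsilon$.
\end{definition}

This is \cite[Definition 5.1]{gar}, written as an iterated integral as in
\cite[(7.15)]{gar}. We shall work with one representative of $u$ throughout, so
no mapping property of $A$ enters the proofs.

\section{Windowed Fourier transform and symbols}
For $f\in\mathcal{C}^\infty(\R^n)$, $z=(x,\xi)$ and a window $g\in\Cc$, we set
\[
T_zf(y)=e^{-iy\xi}f(x+y),\qquad V_gf(z)=\int g(y)\,T_zf(y)\,dy .
\]
Thus $V_gf(x,\cdot)$ is the Fourier transform of $y\mapsto g(y)f(x+y)$.

\begin{lemma}\label{decay}
A net $(f_\epsilon)_\epsilon$ of smooth functions belongs to $\ES{M}$ if and
only if the following statement holds for every $s\in\R$:
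\begin{equation}\label{Ps}
|V_gf_\epsilon(z)|\prec\epsilon^{-M}\jb{z}^{-s}\qquad\text{for all }g\in\Cc .
\end{equation}
\end{lemma}

\begin{proof}
If $(f_\epsilon)_\epsilon\in\ES{M}$ and $k\in\N$, integration by parts and the
compactness of the support of $g$ give
\[
\jb{\xi}^{2k}|V_gf_\epsilon(z)|
\le\int\big|(1-\Delta_y)^k\big(g(y)f_\epsilon(x+y)\big)\big|\,dy
\prec\epsilon^{-M}\jb{x}^{-2k}.
\]
Since $\jb{z}\le\jb{x}\jb{\xi}$, this proves \eqref{Ps}. Conversely, take $g=1$
near the origin. Fourier inversion, differentiated at $y=0$, yields
\[
x^\alpha D^\beta f_\epsilon(x)
=(2\pi)^{-n}\int x^\alpha\xi^\beta\,V_gf_\epsilon(x,\xi)\,d\xi ,
\]
and it suffices to apply \eqref{Ps} with $s=|\alpha|+|\beta|+n+1$.
\end{proof}

To a window $g$ and a multi-index $\gamma=(\alpha,\beta)\in\N^{2n}$ we associate
the window $g_\gamma=(-D)^\beta(y^\alpha g)\in\Cc$. Then $g_0=g$ and,
integrating by parts,
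\begin{equation}\label{window}
\int g(y)\,y^\alpha D^\beta T_zf(y)\,dy=V_{g_\gamma}f(z).
\end{equation}

\begin{proposition}\label{expansion}
Let $(a_\epsilon)_\epsilon$ satisfy \eqref{H0}, let $s\ge0$, and let $J\ge1$ be
an integer with $\delta J\ge\kappa+s$. Then for $g\in\Cc$ and $f\in\Sch$
\begin{equation}\label{exp}
\Big|V_g\big(\Op(a_\epsilon)f\big)(z)
-\sum_{|\gamma|<J}\frac{\partial^\gamma a_\epsilon(z)}{\gamma!}\,V_{g_\gamma}f(z)\Big|
\prec\epsilon^{-N}\jb{z}^{-s}\Vert f\Vert_{L^1},
\end{equation}
with a constant independent of $f$.
\end{proposition}

\begin{proof}
Write $\zeta=(y,\eta)$. Since
$\widehat{T_zf}(\eta)=e^{ix(\xi+\eta)}\widehat f(\xi+\eta)$, translating the
frequency variable by $\xi$ in the definition of $\Op(a_\epsilon)$ gives
\begin{equation}\label{shift}
V_g\big(\Op(a_\epsilon)f\big)(z)=(2\pi)^{-n}\iint e^{iy\eta}g(y)\,
a_\epsilon(z+\zeta)\,\widehat{T_zf}(\eta)\,dy\,d\eta .
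\end{equation}
We insert Taylor's formula
\begin{gather*}
a_\epsilon(z+\zeta)=\sum_{|\gamma|<J}
\frac{\partial^\gamma a_\epsilon(z)}{\gamma!}\,\zeta^\gamma+r_\epsilon(z,\zeta),\\
r_\epsilon(z,\zeta)=\sum_{|\gamma|=J}\frac{J\,\zeta^\gamma}{\gamma!}
\int_0^1(1-t)^{J-1}(\partial^\gamma a_\epsilon)(z+t\zeta)\,dt .
\end{gather*}
By Fourier inversion and \eqref{window}, the monomial
$\zeta^\gamma=y^\alpha\eta^\beta$ in place of $a_\epsilon(z+\zeta)$ in
\eqref{shift} produces $V_{g_\gamma}f(z)$. This accounts for the sum in
\eqref{exp}, and it remains to bound the contribution of $r_\epsilon$.

By \eqref{H0} and \eqref{peetre}, every derivative of $a_\epsilon$ of order at
least $J$, evaluated at $z+t\zeta$ with $0\le t\le1$, has modulus
$\prec\epsilon^{-N}\jb{z}^{-s}\jb{\zeta}^s$. The Leibniz rule therefore gives,
for every $\alpha$,
\[
|\partial_y^\alpha r_\epsilon(z,\zeta)|\prec
\epsilon^{-N}\jb{z}^{-s}\jb{\zeta}^{J+s}.
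\]
The exponent $J+s$ does not depend on $\alpha$, and $\jb{\zeta}\prec\jb{\eta}$
for $y$ in the support of $g$. Integrating by parts with $(1-\Delta_y)^k$, where
$2k\ge J+s+n+1$, we get
\[
\Big|\int e^{iy\eta}g(y)\,r_\epsilon(z,\zeta)\,dy\Big|
\prec\epsilon^{-N}\jb{z}^{-s}\jb{\eta}^{-n-1}.
\]
As $|\widehat{T_zf}(\eta)|\le\Vert f\Vert_{L^1}$, integration in $\eta$ proves
\eqref{exp}.
\end{proof}

\section{Global hypoellipticity and regularity}
We first prove regularity for nets of Schwartz functions, with an explicit power
of $\epsilon$.

\begin{proposition}\label{nets}
Let $(a_\epsilon)_\epsilon$ satisfy \eqref{H0}--\eqref{H2}, and let
$(f_\epsilon)_\epsilon$ be a net in $\Sch$ such that, for some $K,L\in\N$,
\[
\big(\Op(a_\epsilon)f_\epsilon\big)_\epsilon\in\ES{K},\qquad
\Vert f_\epsilon\Vert_{L^1}\prec\epsilon^{-L}.
\]
Then $(f_\epsilon)_\epsilon\in\ES{M}$ with $M=\max(K+N,\,L+2N)$.
\end{proposition}

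\begin{proof}
By Lemma \ref{decay} it is enough to prove \eqref{Ps} for
$s=0,\delta,2\delta,\dots$. For $s=0$ it follows from
$|V_gf_\epsilon|\le\Vert g\Vert_{L^\infty}\Vert f_\epsilon\Vert_{L^1}$. We
assume \eqref{Ps} for some $s$ and all windows, and prove it for $s+\delta$ and
an arbitrary window $g$. For $|z|\le R$ the two estimates are equivalent, so let
$|z|\ge R$.

Apply Proposition \ref{expansion} to $f_\epsilon$, and Lemma \ref{decay} to
$\Op(a_\epsilon)f_\epsilon$, both with the exponent $s+\delta+\kappa$. Isolating
the term $\gamma=0$ in \eqref{exp}, we obtain
\[
|a_\epsilon(z)|\,|V_gf_\epsilon(z)|\prec
(\epsilon^{-K}+\epsilon^{-N-L})\jb{z}^{-s-\delta-\kappa}
+\sum_{0<|\gamma|<J}|\partial^\gamma a_\epsilon(z)|\,|V_{g_\gamma}f_\epsilon(z)| .
\]
We divide by $|a_\epsilon(z)|$, using \eqref{H1} for the first term and
\eqref{H2} for the sum:
\begin{equation}\label{step}
|V_gf_\epsilon(z)|\prec\epsilon^{-M}\jb{z}^{-s-\delta}
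+\jb{z}^{-\delta}\sum_{0<|\gamma|<J}|V_{g_\gamma}f_\epsilon(z)| .
\end{equation}
The induction hypothesis, applied to the finitely many windows $g_\gamma$, shows
that the right-hand side is $\prec\epsilon^{-M}\jb{z}^{-s-\delta}$.
\end{proof}

We can now prove \cite[Theorem 8.2]{gar}.

\begin{theorem}\label{main}
Let $(a_\epsilon)_\epsilon\in H\mathcal{S}^{m,l}_{\Lambda,\rho,N}$ and let $A$ be
the corresponding operator. Suppose that $u\in\gts$ and $Au=v\in\gss$. Then
$u=_{g.t.d.}w$ for some $w\in\gss$. One can take for $w$ the class of
$(\widehat{\varphi_\epsilon}u_\epsilon)_\epsilon$.
\end{theorem}

\begin{proof}
Choose $N_u\in\N$ with $|u_\epsilon(x)|\prec\epsilon^{-N_u}\jb{x}^{N_u}$, and put
$w_\epsilon=\widehat{\varphi_\epsilon}u_\epsilon\in\Sch$. Then
\[
\Vert w_\epsilon\Vert_{L^1}\prec
\epsilon^{-N_u}\int\jb{x}^{N_u}|\widehat\varphi(\epsilon x)|\,dx
\prec\epsilon^{-2N_u-n}.
\]
By Definition \ref{defA}, the net $(\Op(a_\epsilon)w_\epsilon)_\epsilon$
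represents $v$, so it lies in $\ES{K}$ for some $K\in\N$. Proposition \ref{nets}
shows that $(w_\epsilon)_\epsilon$ defines an element $w$ of $\gss$.

It remains to check \eqref{weak}. We have $\widehat\varphi(0)=1$, and all
derivatives of $\widehat\varphi$ of positive order are bounded and vanish at
$0$. Taylor's formula thus gives, for every $q\in\N$,
\[
|u_\epsilon(x)-w_\epsilon(x)|=|1-\widehat\varphi(\epsilon x)|\,|u_\epsilon(x)|
\prec\epsilon^{q}\jb{x}^{q+2N_u}.
\]
For $h\in\Sch$ and every $s\ge0$, \eqref{peetre} gives
\[
|h*\varphi_\epsilon(x)|\le\int|h(x-\epsilon y)\varphi(y)|\,dy\prec\jb{x}^{-s}.
\]
Since $\widehat\varphi$ is bounded, the choice $s=q+2N_u+n+1$ proves
\eqref{weak}.
\end{proof}

\begin{remark}
The weak equality in Theorem \ref{main} cannot be removed in general. Suppose
that $\widehat\varphi$ has compact support, and let $\psi\in\Cc$ equal $1$ on
that support. The class $u$ of $(1-\psi(\epsilon x))_\epsilon$ satisfies $Au=0$,
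but it does not belong to $\gss$.
\end{remark}

This example relies on the factor $\widehat{\varphi_\epsilon}$ in Definition
\ref{defA}. Differential operators act on $\gts$ directly, without that factor.
For them \cite[Proposition 8.5]{gar} gives weak equality with a regular
generalized function, and the argument above gives more.

\begin{proposition}
Let $P=\sum c_{\alpha,\beta}x^\alpha D^\beta$ be a finite sum whose coefficients
are Colombeau generalized numbers. Suppose that they have representatives
$(c_{\alpha,\beta,\epsilon})_\epsilon$ for which
$a_\epsilon(x,\xi)=\sum c_{\alpha,\beta,\epsilon}x^\alpha\xi^\beta$ defines an
element of $H\mathcal{S}^{m,l}_{\Lambda,\rho,N}$. If $u\in\gts$ and $Pu\in\gss$,
then $u\in\gss$.
\end{proposition}

\begin{proof}
Let $P_\epsilon=\sum c_{\alpha,\beta,\epsilon}x^\alpha D^\beta$. Choose
$K,N_u\in\N$ with $(P_\epsilon u_\epsilon)_\epsilon\in\ES{K}$ and
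$|u_\epsilon(x)|\prec\epsilon^{-N_u}\jb{x}^{N_u}$. We have
\[
T_z(P_\epsilon u_\epsilon)(y)
=\sum c_{\alpha,\beta,\epsilon}(x+y)^\alpha(\xi+D_y)^\beta\,T_zu_\epsilon(y).
\]
The binomial formula and \eqref{window} then give a finite expansion with no
remainder:
\[
V_g(P_\epsilon u_\epsilon)(z)
=\sum_\gamma\frac{\partial^\gamma a_\epsilon(z)}{\gamma!}\,V_{g_\gamma}u_\epsilon(z).
\]
Put $M=\max(K+N,N_u)$. Dividing by $a_\epsilon(z)$ as before, we obtain
\eqref{step} for $u_\epsilon$, for $|z|\ge R$ and every real $s$, with $J$ any
integer exceeding the degree of the polynomials $a_\epsilon$. The bound on
$u_\epsilon$ gives \eqref{Ps} for $s=-N_u$. The induction in the proof of
Proposition \ref{nets}, started at this value, proves \eqref{Ps} for all $s$.
Hence $(u_\epsilon)_\epsilon\in\ES{M}$ by Lemma \ref{decay}.
\end{proof}

\end{document}
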